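\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\S{{\mathbb S}}
\def\L{{\mathcal L}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Orbits of the flip-twist groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double pants decomposition of a surface defines a Heegaard splitting of a closed 3-manifold $M$. Felikson and Natanzon proved that flips and handle twists connect any two decompositions for which $M$ is the 3-sphere. We treat arbitrary $M$. Two decompositions become equivalent after stabilization if and only if they define the same manifold, with the same marking of its fundamental group $\pi$, and a class in $H_3(\pi)$ vanishes. For lens spaces no stabilization is needed in any genus $g\ge3$, and we count the orbits. We also obtain a criterion in fixed large genus when $\pi$ is virtually polycyclic. In general, the number of stabilizations cannot be bounded.
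\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $S$ be an oriented surface of genus $g\ge2$ with $n\ge0$ holes. A double pants decomposition $DP=(P_a,P_b)$ is an ordered pair of pants decompositions of $S$. Once the holes are filled in, $P_a$ and $P_b$ determine handlebodies $V$ and $W$, and hence a Heegaard splitting of a closed oriented 3-manifold $M$. Felikson and Natanzon~\cite{FN1} introduced the groupoid $FT$ generated by two moves, flips and handle twists, and showed that the decompositions with $M=\S^3$ form one orbit. Their proof was corrected in~\cite{FN2}. In this paper we study the orbits for all manifolds. As in~\cite{FN2}, we do not assume that $M$ is a homology sphere.

Two obstructions appear when $\pi=\pi_1M$ is nontrivial. The first is the surjection $\pi_1S\to\pi$. We say that $DP$ and $DP'$ have {\it the same marked manifold} if some orientation-preserving homeomorphism $M\to M'$ commutes, up to conjugation, with the surjections from $\pi_1S$. They have {\it the same marked splitting} if this homeomorphism can be chosen to take $V$ to $V'$. In either case the closed manifold $V\cup_S-V'$ maps naturally to $K(\pi,1)$. Its fundamental class is the second obstruction,
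$$\delta(DP,DP')\in H_3(\pi;\Z).$$

To stabilize a decomposition, one adds a handle in which the curves of $P_a$ and $P_b$ meet once. Two decompositions are {\it stably $FT$-equivalent} if they lie in one orbit after finitely many stabilizations.

\medskip\noindent
{\bf Main Theorem.}
{\it Two double pants decompositions of $S$ are stably $FT$-equivalent if and only if they have the same marked manifold and $\delta(DP,DP')=0$. After stabilization, every element of $H_3(\pi;\Z)$ occurs as a value of $\delta$.}

\medskip
For several classes of manifolds we determine the orbits on the surface $S$ itself.

\medskip\noindent
{\bf Theorem A.}
{\it Let $g\ge3$ and $p\ge2$. Two decompositions defining the oriented lens space $L(p,q)$ are $FT$-equivalent if and only if they have the same marked manifold and $\delta=0$. The number of orbits is
$$\frac{p^{2g+1}}{\varepsilon}\prod_{d\mid p,\ d\text{ prime}}(1-d^{-2g}),$$
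where $\varepsilon$ is the cardinality of $\{\pm1,\pm q\}\subset\Z/p$ if $q^2\equiv1\pmod p$, and $\varepsilon=2$ otherwise.}

\medskip\noindent
{\bf Theorem B.}
{\it For every virtually polycyclic group $\pi$ there is a number $g_0$ with the following property. Suppose that $g\ge g_0$, that $\pi_1M\cong\pi$, and that the splitting of $DP$ is at least three times stabilized. Then $DP'$ is $FT$-equivalent to $DP$ if and only if they have the same marked splitting and $\delta=0$.}

\medskip
Theorem B covers all manifolds with spherical, $\S^2\times\mathbb R$, Euclidean, Nil or Sol geometry. In the Main Theorem, however, stabilization cannot be omitted or even bounded.

\medskip\noindent
{\bf Theorem C.}
{\it For every $s\ge3$ the surface of genus $5s-4$ carries two decompositions which define homeomorphic Heegaard splittings and are stably $FT$-equivalent, but need at least $s-2$ stabilizations to become $FT$-equivalent.}

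\medskip
We also recover the theorem of~\cite{FN1}, together with its converse.

\medskip\noindent
{\bf Corollary.}
{\it $FT$ is transitive on the decompositions of a given homeomorphism type of Heegaard splitting if and only if $M=\S^3$.}

\medskip
We do not know whether Theorem B holds for every $\pi$, and we do not determine the orbits for lens spaces in genus 2.

The earlier transitivity results~\cite{FN1,FN2,FN3} concern $\S^3$. For aspherical $M$, the class $\delta$ is essentially the degree of a homotopy motion studied by Koda and Sakuma~\cite{KS}. They used it to show that meridian twists need not generate all homotopy motions of a Heegaard surface, and Theorem~\ref{stable} below is a stable converse. The Main Theorem is analogous to the stable classification of surjections $\pi_1S\to\pi$ by $H_2(\pi)$, due to Livingston~\cite{Liv} (see also~\cite{DT}). Our surgery step is a relative form of an argument of Cochran, Gerges and Orr~\cite{CGO}. The pushes and slides we use include the bubble moves and eyeglass twists of the theory of Goeritz groups (see~\cite{FS}). The connectivity argument for Theorem B follows Putman~\cite{P2}. Theorem C combines the examples of Hass, Thompson and Thurston~\cite{HTT} and Johnson~\cite{J} with those of Boileau and Zieschang~\cite{BZ}.

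In Section~\ref{s-def} we pass from pants decompositions to handlebodies, define the invariants and prove the Corollary. Section~\ref{s-slides} shows how to realize Dehn twists by elements of $FT$. Lens spaces are treated in Section~\ref{s-lens}, and the Main Theorem is proved in Section~\ref{s-stable}. Sections~\ref{s-poly} and~\ref{s-lower} contain the proofs of Theorems B and C.

\section{Double pants decompositions and their invariants}\label{s-def}

Curves are simple and closed, and $T_c$ is the Dehn twist about $c$. We write $\Mod(S)$ for the orientation-preserving mapping class group, and $\Mod(Y)$ for the classes supported in a subsurface $Y$. A {\it $j$-handle} is a subsurface of genus $j$ with one boundary component, and a {\it handle} is a 1-handle. Lickorish's generators and the Birman exact sequence are used as in~\cite{FM}.

\subsection{Flips, handle twists and handlebodies}

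\begin{definition}[{\it Flips and handle twists}]
A {\it flip} replaces a curve of $P_a$ or $P_b$ adjacent to two different pairs of pants by a curve which meets it twice and misses the other curves of that decomposition. Suppose that a curve of $P_a\cap P_b$ bounds a handle, and that $a\in P_a$ and $b\in P_b$ are the curves inside it. A {\it handle twist} replaces $b$ by $T_a^{\pm1}(b)$, or $a$ by $T_b^{\pm1}(a)$.
\end{definition}

Two handlebodies bounded by a closed surface are regarded as equal if they have the same meridians. The stabilizer $\Mod(V)$ of a handlebody $V$ consists of the classes which extend over $V$. For closed surfaces, the next lemma is due to Luo~\cite{Luo}.

\begin{lemma}\label{flips}
Two pants decompositions of $S$ are related by flips if and only if they define the same handlebody for the surface with holes filled in.
\end{lemma}

\begin{proof}
Flips do not change the handlebody. Every pants decomposition contains a cut system, that is, $g$ curves with connected planar complement. Decompositions with a common cut system are related by flips, by the genus zero case of the Hatcher--Thurston theorem~\cite{H}. Two cut systems of one handlebody are related in $S$ by handle slides and by passing curves over holes. Each such step replaces one curve by a disjoint one, so the systems before and after the step lie in a common pants decomposition.
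\end{proof}

Thus the flip class of $DP$ is a pair of handlebodies $x=(V,W)$. A handle twist takes $x$ to $T_a^{\pm1}x$ or $T_b^{\pm1}x$, where $a$ and $b$ are nonseparating meridians of $V$ and $W$ lying in a common handle $H$. Conversely, given such $H,a,b$, move $H$ off the holes. Then $\{\partial H,a\}$ and $\{\partial H,b\}$ extend to pants decompositions defining $V$ and $W$, so these moves are realized in $FT$. The holes therefore play no role, and {\it from now on $S$ is closed}. We write $x\sim x'$ for $FT$-equivalence, and set
$$G(x)=\{f\in\Mod(S): fx\sim x\}.$$
Since $\sim$ is $\Mod(S)$-invariant, $G(x)$ is a group. It depends only on the orbit of $x$ under $FT$, and it contains $\Mod(V)\cap\Mod(W)$.

\begin{definition}[{\it Standard handle}]
A handle $H$ is {\it standard} for $x$ if it contains meridians $a$ of $V$ and $b$ of $W$ which meet once.
\end{definition}

In this case $\Mod(H)=\langle T_a,T_b\rangle\subset G(x)$. In particular, $T_c\in G(x)$ for every meridian $c$ which meets a meridian of the other handlebody once.

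\begin{lemma}\label{extend}
Let $f$ be supported in a connected subsurface $X$ whose boundary curves bound disks in $V$. If $f$ becomes isotopic to the identity when $\partial X$ is capped off, then $f\in\Mod(V)$.
\end{lemma}

\begin{proof}
Cut $V$ along the disks, extend $f$ over a collar of the capped surface by means of the isotopy, and glue back.
\end{proof}

\subsection{Stabilization}

The {\it stabilization} $x^+$ is obtained by replacing a disk of $S$ with a standard handle. We write $x^{(k)}$ and $S^{(k)}$ for the result of $k$ stabilizations. Clearly $x\sim x'$ implies $x^+\sim x'^+$.

For a handle $H$ in a closed surface $\Sigma$, let $\Sigma/H$ be the surface obtained by collapsing $H$ to a point. A {\it lift} of $f\in\Mod(\Sigma/H)$ is a mapping class of $\Sigma$ which preserves $H$ and induces $f$. Lifts to $S^{(k)}$ are taken one handle at a time. If $f$ is the identity on the stabilization disk, its extension $f^{(k)}$ by the identity is a lift, and $(fx)^{(k)}=f^{(k)}x^{(k)}$.

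A {\it push} of $H$ is a class $T_cT_{c'}^{-1}$, where $c$, $c'$ and $\partial H$ bound a pair of pants outside $H$. It drags $H$ around a simple loop. By the Birman exact sequence,
\begin{equation}\label{birman}
\text{lifts of the identity are generated by $\Mod(H)$ and pushes of $H$.}
\end{equation}
By Lemma~\ref{extend}, pushes of a standard handle of $x$ fix $x$.

\subsection{The invariants}

Let $M(x)=V\cup_S-W$. Let $N(x)$ be the kernel of $\pi_1S\to\pi_1M(x)$, and put $\pi=\pi_1S/N(x)$ and $B=K(\pi,1)$. The {\it marking} is the resulting homotopy class of maps $\varphi\colon S\to B$. A curve or a subsurface is {\it null} if $\varphi$ is trivial on its fundamental group.

If the meridians of a handlebody are null, then $\varphi$ extends over it, uniquely up to homotopy relative to $S$. For two such handlebodies let $\delta(V,V')\in H_3(\pi)$ be the class of $V\cup_S-V'\to B$. Then
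$$\delta(V,V')+\delta(V',V'')=\delta(V,V'').$$
If $N(x)=N(x')$, we put $\delta(x,x')=\delta(V,V')$. Set
$$A(x)=\{f\in\Mod(S):\varphi f\simeq\varphi\},\qquad \delta(f)=\delta(V,fV).$$
For $f\in A(x)$ we have $\delta(fV,fV')=\delta(V,V')$. Hence $\delta(f)$ does not depend on the choice of the handlebody with null meridians, and $\delta\colon A(x)\to H_3(\pi)$ is a homomorphism. The pairs with the same marked splitting as $x$ are exactly the pairs $fx$ with $f\in A(x)$.

\begin{lemma}\label{necessary}
If $x\sim x'$, then $x$ and $x'$ have the same marked splitting and $\delta(x,x')=0$. If they are stably equivalent, then they have the same marked manifold and $\delta(x,x')=0$.
\end{lemma}

\begin{proof}
A twist about a meridian lies in $A(x)$. It preserves $V$ or $W$, so $\delta$ vanishes on it. This proves the first claim. Stabilization does not change the marked manifold. It changes $V\cup-V'$ by a connected sum with $\S^1\times\S^2$, mapped trivially to $B$, so it does not change $\delta$.
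\end{proof}

\begin{lemma}\label{realize}
Suppose that $\xi\in H_3(\pi)$ is represented by a closed 3-manifold with a Heegaard splitting $U\cup-U'$ of genus $k$. Then $\xi=\delta(f)$ for some $f\in A(x^{(k)})$.
\end{lemma}

\begin{proof}
The boundary connected sums $V\natural U$ and $V\natural U'$ have a common boundary and map to $B$. Since $\pi_1V\to\pi$ is onto, the 1-handles of $U$ can be slid over $V$ until their cores are null-homotopic in $B$. This gives a homeomorphism $u\colon V\natural U\to V^{(k)}$ compatible with the maps to $B$. Construct $u'$ for $U'$ in the same way, and let $f$ be the boundary map $uu'^{-1}$. Then $f\in A(x^{(k)})$, and $\delta(f)$ is the class of $(V\cup-V)\#(U\cup-U')$, which is $\xi$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Transitivity means that $G(x)=\Mod(S)$. If $M=\S^3$, the splitting is standard by Waldhausen's theorem~\cite{W}. Each of Lickorish's generators is then a twist about a meridian which meets a meridian of the other handlebody once, so it lies in $G(x)$. Conversely, if $G(x)=\Mod(S)$, then $N(x)$ is $\Mod(S)$-invariant by Lemma~\ref{necessary}. It contains one nonseparating curve, hence all of them. So $\pi=1$, and $M=\S^3$ by Perelman's theorem.
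\end{proof}

\section{Slides and Dehn twists}\label{s-slides}

Let $L(x)\subset A(x)$ be the group generated by the twists about meridians of $V$ and $W$ and by the pushes of standard handles. Every statement of this section remains true with $(V,a)$ and $(W,b)$ interchanged.

\begin{definition}[{\it Slide}]
Let $H$ be a standard handle with curves $a,b$, and let $c$ be a curve disjoint from $H$. Join $c$ to $b$ by an arc which misses $a$, crosses $\partial H$ once, and has interior disjoint from $b\cup c$. Let $e$ be the band sum of $c$ and $b$ along this arc. We call
$$\sigma=T_eT_c^{-1}T_b^{-1}$$
a {\it $b$-slide along $c$}.
\end{definition}

The curves $b,c,e$ bound a pair of pants. So $\sigma$ lies in $\Mod(W)$: it drags around $c$ one foot of the 1-handle of $W$ with belt circle $b$.

\begin{lemma}\label{slide}
{\rm(1)} A group containing $T_a$, $T_b$ and $\sigma$ contains $T_c$.

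{\rm(2)} If $c$ is a meridian of $V$, then $\sigma\in\Mod(V)\cap L(x)$ and $T_c\in G(x)$.
\end{lemma}

\begin{proof}
(1) The curve $e$ meets $a$ once, so $T_aT_b\sigma=T_aT_eT_c^{-1}$ takes $a$ to $e$. Hence the group contains $T_e$, and therefore $T_c$.

(2) Let $X$ be a neighbourhood of the union of $a,b,c$ and the arc. It is a torus with two holes. One boundary curve is parallel to $c$ and the other is a band sum of $c$ and $\partial H$, so both bound disks in $V$. After capping, $c$ is trivial and $e$ is isotopic to $b$. Thus $\sigma\in\Mod(V)$ by Lemma~\ref{extend}. So $\sigma$ fixes $x$, and $T_c\in G(x)$ by~(1). Finally, $T_aT_bT_a$ takes $e$ to a band sum of $c$ and $a$, which is a meridian of $V$. Hence $T_e\in L(x)$ and $\sigma\in L(x)$.
\end{proof}

\begin{lemma}\label{lift}
Every lift of an element of $L(x)$ lies in $L(x^+)\cap G(x^+)$.
\end{lemma}

\begin{proof}
For lifts of the identity this follows from~\eqref{birman}, so it suffices to check one lift of each generator. A push of a standard handle lifts to a push of a standard handle. A meridian twist lifts to the twist about a meridian disjoint from the new handle, and this lies in $G(x^+)$ by Lemma~\ref{slide}(2).
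\end{proof}

\begin{theorem}[E.~Luft~\cite{Luft}]\label{luft}
The kernel of $\Mod(V)\to\Out(\pi_1V)$ is generated by twists about meridians.
\end{theorem}

Let $\L(x)\subset\Aut(\pi_1V)$ be the group of automorphisms whose outer classes are induced by $L(x)\cap\Mod(V)$. By Theorem~\ref{luft}, an element of $\Mod(V)$ which induces an automorphism from $\L(x)$ lies in $L(x)$.

\begin{lemma}\label{auto}
Let $H$ be a standard handle. Write $\pi_1V=F_0*\langle y\rangle$, where $y$ is represented by $b$ and $F_0$ is the fundamental group of the destabilized handlebody. Put $R=\ker(F_0\to\pi)$. Then $\L(x)$ contains the automorphisms which fix $F_0$ pointwise and send $y$ to
$$uy^{\pm1}u^{-1}\quad(u\in F_0),\qquad\text{or to}\qquad yr\ \text{ or }\ ry\quad(r\in R).$$
\end{lemma}

\begin{proof}
Pushes of $H$ give the maps $\kappa_u\colon y\mapsto uyu^{-1}$, and $(T_aT_bT_a)^2$ gives $y\mapsto y^{-1}$. Conjugation by the latter interchanges left and right multiplications, so it remains to consider $\lambda_r\colon y\mapsto yr$. The elements $r\in F_0$ with $\lambda_r\in\L(x)$ form a subgroup. It is normal, because $\kappa_u\lambda_r\kappa_u^{-1}=\lambda_{u^{-1}ru}$.

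Let $c$ be a meridian of $W$ disjoint from $H$. An $a$-slide along $c$ lies in $L(x)$ by Lemma~\ref{slide}(2). It multiplies $y$ on one side by a conjugate of $c^{\pm1}$. These meridians normally generate $R$, so the subgroup contains $R$.
\end{proof}

\begin{lemma}\label{null}
Let $c$ be a null curve. If $c$ is disjoint from a standard handle, then $T_c\in L(x)$. If $g\ge3$ and $c$ is disjoint from two disjoint standard handles, then $T_c\in G(x)$.
\end{lemma}

\begin{proof}
An $a$-slide along $c$ lies in $\Mod(V)$ and multiplies $y$ by an element of $R$. By Lemma~\ref{auto} it lies in $L(x)$, so $T_c\in L(x)$ by Lemma~\ref{slide}(1). For the second claim, collapse one of the two handles, apply the first claim, and use Lemma~\ref{lift}.
\end{proof}

\section{Orbits in the case of lens spaces}\label{s-lens}

Let $M(x)=L(p,q)$ and $g\ge3$. By the theorem of Bonahon and Otal~\cite{BO}, every Heegaard surface of a lens space is isotopic to a stabilization of the standard torus. After one stabilization, an isotopy interchanges the two sides. Hence decompositions with the same marked manifold have the same marked splitting.

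Moreover, $S$ is the union of a handle $H_0$ and a $(g-1)$-handle $Y$ which carries the standard diagram with curves $a_i,b_i$. The handle $H_0$ contains meridians $\alpha$ of $V$ and $\beta$ of $W$. With suitable orientations,
$$H_1(S)=\Z\alpha\oplus\Z\ell\oplus\Lambda,\qquad \Lambda=H_1(Y),\qquad \langle\alpha,\ell\rangle=1,\qquad\beta=r\alpha+p\ell,$$
where $r$ is coprime to $p$. The marking is $v\mapsto\langle\alpha,v\rangle\bmod p$. So $A(x)$ is the stabilizer of $\alpha$ modulo $p$.

\begin{lemma}\label{homology}
$G(x)$ contains the stabilizers in $\Mod(S)$ of the homology classes of $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\alpha$. Lickorish's generators show that $\Mod(Y)\subset G(x)$, as in the proof of the Corollary. Cut $S$ along $\alpha$ and apply the Birman exact sequence to one copy of $\alpha$. We see that the stabilizer of the oriented curve $\alpha$ is generated by $\Mod(Y)$, by $T_\alpha$, and by the pushes of that copy along nonseparating simple loops in $Y$. Up to inversion and powers of $T_\alpha$, these pushes are conjugate under $\Mod(Y)$ to a $b_1$-slide along $\alpha$. By Lemma~\ref{slide}(2), the whole stabilizer lies in $G(x)$.

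Let $\alpha'\ne\alpha$ be a curve disjoint from $\alpha$ and homologous to it. Up to the stabilizer of $\alpha$, it is determined by the genus $j$ of the subsurface between the two curves on a given side of $\alpha$. One such curve is obtained from $\alpha$ by pushing the first $j$ standard handles along a loop which crosses $\alpha$ once. These pushes fix $x$ and act trivially on homology.

For $g\ge3$, any two homologous nonseparating curves are joined by a sequence of homologous curves in which consecutive ones are disjoint~\cite{P1}. Hence the elements of $G(x)$ fixing the class of $\alpha$ act transitively on the curves in this class. As they include the stabilizer of the oriented curve $\alpha$, the lemma follows.
\end{proof}

Let $P\subset A(x)\cap G(x)$ be the group generated by these two stabilizers.

\begin{lemma}\label{vectors}
$P$ has at most $p$ orbits on the set of primitive vectors $v\equiv\alpha\pmod p$.
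\end{lemma}

\begin{proof}
Write $v=\lambda\alpha+\mu\ell+pu$, with $\lambda\equiv1$ and $\mu\equiv0\pmod p$, and $u\in\Lambda$. Put
$$m_\alpha=\langle v,\alpha\rangle/p=-\mu/p,\qquad m_\beta=\langle v,\beta\rangle/p=\lambda+rm_\alpha.$$
Since $v$ is primitive, no prime divides all of $m_\alpha$, $m_\beta$ and $u$.

The image of $P$ in the symplectic group contains $\Sp(\Lambda)$. For $\gamma\in\{\alpha,\beta\}$ and $z\in\Lambda$, it also contains
$$E_{\gamma,z}\colon v\mapsto v+\langle v,\gamma\rangle z+\langle v,z\rangle\gamma,$$
since this map is symplectic and fixes $\gamma$. The map $E_{\gamma,z}$ replaces $u$ by $u+m_\gamma z$ and adds $p\langle u,z\rangle\gamma$ to $\lambda\alpha+\mu\ell$.

Choose a symplectic basis $e_1,e_1^*,e_2,e_2^*,\dots$ of $\Lambda$. Make $u$ a multiple of $e_1$ by an element of $\Sp(\Lambda)$, and apply $E_{\alpha,e_2}$. Then repeat with $\beta$ in place of $\alpha$. These steps do not change $\lambda$ or $\mu$, and they make $u$ primitive. So we may assume $u=e_1$.

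Now $E_{\gamma,je_1^*}$ adds $pj\gamma$ and keeps $u$ primitive, so we can return to $u=e_1$. In this way we can add to $v$ any element of $p\Z\alpha+p\Z\beta=p\Z\alpha+p^2\Z\ell$. Hence every orbit contains a vector $\alpha+jp\,\ell+pe_1$ with $0\le j<p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The fundamental class of $M$ generates $H_3(\pi)=\Z/p$, and $M$ has a splitting of genus one. So $\delta\colon A(x)\to\Z/p$ is onto by Lemma~\ref{realize}. It vanishes on $P$ by Lemma~\ref{necessary}. By Lemma~\ref{vectors}, there are at most $p$ double cosets of $P$ in $A(x)$. Therefore $\delta$ separates them, and $\ker\delta=P\subset G(x)$. This proves the criterion, and shows that each marked manifold corresponds to exactly $p$ orbits.

There are $p^{2g}\prod(1-d^{-2g})$ surjections $H_1(S)\to\Z/p$. They are permuted transitively by $\Mod(S)$, so all of them occur as markings. Two give the same marked manifold exactly when they differ by an automorphism of $\Z/p$ induced by an orientation-preserving homeomorphism of $L(p,q)$. By Bonahon~\cite{Bo}, these automorphisms are $\pm1$, together with $\pm q$ when $q^2\equiv1\pmod p$. The formula follows.
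\end{proof}

\section{Stable orbits in the general case}\label{s-stable}

\subsection{Preparatory lemmas}

We first treat mapping classes which extend over one of the handlebodies. A surgery argument then reduces the general case to this one.

\begin{lemma}\label{handlebody}
If $f\in A(x)$ extends over $V$ or over $W$, then $f^{(g)}\in L(x^{(g)})$.
\end{lemma}

\begin{proof}
Assume $f\in\Mod(V)$, and put $\L=\L(x^{(g)})$. Choose a cut system $c_1,\dots,c_g$ of $V$, and let $z_1,\dots,z_g$ be the dual basis of $F=\pi_1V$. Then $\pi_1V^{(g)}=F*\langle y_1,\dots,y_g\rangle$, where $y_i$ is represented by $b_i$.

For $\psi\in\Aut(F)$, let $\bar\psi$ be its extension fixing all $y_i$. The class $f^{(g)}$ induces some $\bar\psi$, and we must show that $\bar\psi\in\L$. The group $\L$ contains the inner automorphisms and the conjugations of the $y_i$, so it contains $\bar\psi$ whenever $\psi$ is inner. We may therefore assume that $\psi$ commutes exactly with the projection $F\to\pi$.

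Consider a $b_i$-slide along $c_i$ whose arc misses the other $c_j$ and the other new handles. Its formula is symmetric in $b_i$ and $c_i$, so in $V^{(g)}$ it drags a foot of the 1-handle dual to $c_i$ around $b_i$. By Lemma~\ref{slide}(2), choosing the side of $c_i$ and inverting $y_i$ if necessary, we get that $z_i\mapsto y_iz_i$ belongs to $\L$. Hence $\L$ contains the involution
$$\tau\colon z_i\mapsto y_iz_i,\qquad y_i\mapsto y_i^{-1}\qquad(1\le i\le g).$$
Put $w_i=y_iz_i$. The elements $z_i,w_i$ form a basis, and $\tau$ interchanges $z_i$ and $w_i$.

For $\chi\in\Aut(F)$, let $\chi_z$ act as $\chi$ on the $z_i$ and fix the $w_i$, and let $\chi_w=\tau\chi_z\tau$. Define
$$\theta_\chi=\chi_z\chi_w\bar\chi^{-1}.$$
This automorphism fixes $F$ pointwise and sends $y_i$ to $\chi_w(w_i)\chi(z_i)^{-1}$.

We claim that $\theta_\chi\in\L$ for every $\chi$. Let $\L_0$ be generated by the automorphisms
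$$y_i\mapsto y_i\,uy_ju^{-1}\quad(i\ne j),\qquad y_i\mapsto uy_i^{\pm1}u^{-1},\qquad u\in F,$$
which fix the other generators. By Lemma~\ref{auto}, $\L_0\subset\L$. The group $\L_0$ is normalized by all $\bar\chi$, and $\theta_{\chi\chi'}=\theta_\chi\,\bar\chi\theta_{\chi'}\bar\chi^{-1}$. So it suffices to check that $\theta_\chi\in\L_0$ for the Nielsen generators $z_i\mapsto z_iz_j$ and $z_i\mapsto z_i^{-1}$. For these, $\theta_\chi$ is $y_i\mapsto y_iz_iy_jz_i^{-1}$ and $y_i\mapsto z_i^{-1}y_i^{-1}z_i$ respectively. The claim follows.

The elements $\psi(z_i)z_i^{-1}$ are trivial in $\pi$. By Lemma~\ref{auto}, the automorphism $\nu$ which fixes $F$ and sends each $y_i$ to $y_i\psi(z_i)z_i^{-1}$ lies in $\L$. Comparing the images of the $y_i$ gives $\psi_w=\theta_\psi\nu$. Thus $\psi_w$, then $\psi_z=\tau\psi_w\tau$, and finally $\bar\psi=\theta_\psi^{-1}\psi_z\psi_w$ lie in $\L$.
\end{proof}

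\begin{lemma}\label{surgery}
Let $f\in A(x)$ and $\delta(f)=0$. Then for some $k$ we have $f^{(k)}=f_W^{-1}\,t\,f_V$, where $t$ is a product of twists about null curves and their inverses, and $f_V,f_W\in A(x^{(k)})$ extend over $V^{(k)}$ and $W^{(k)}$ respectively.
\end{lemma}

\begin{proof}
Put $V'=fV$. The oriented bordism group $\Omega_3(B)$ equals $H_3(\pi)$. So there is a connected oriented cobordism from $V$ to $V'$, which is a product along $S$ and over which the maps to $B$ extend. Decompose it into handles of indices 1, 2 and 3 relative to $V$.

Since $\pi_1V\to\pi$ is onto, the core of each 1-handle can be closed up in $V$ to a circle which is null-homotopic in $B$. Surgery on this circle replaces the 1-handle by a 2-handle, and the map to $B$ extends over the result. Since $\pi_1V'\to\pi$ is onto, the 3-handles can be traded in the same way. Thus $V'$ is homeomorphic, relative to $S$, to the result of integral surgery on a link $K\subset V$ whose components are null-homotopic in $B$.

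Move $K$ into a collar of $S$ and take a regular projection to a parallel copy of $S$. Add kinks so that the surgery framing of each component differs by $\pm1$ from the blackboard framing. At each crossing, add an unknotted tube carrying the overstrand. Now $K$ lies on a stabilization of the parallel surface, which we identify with $S^{(k)}$. It splits $V$ into $V^{(k)}$ and a compression body $C$, and $C\cup W=W^{(k)}$. The components of $K$ are null curves. The surgery amounts to regluing by a product $t$ of twists about them, with exponents $\pm1$. Hence
$$C\cup tV^{(k)}\cong V'\cong C\cup V'^{(k)}\qquad\text{relative to }S.$$

These are two Heegaard splittings of $V'$. By the Reidemeister--Singer theorem we may increase $k$ so that they are isotopic. We obtain a homeomorphism
$$h\colon C\cup V'^{(k)}\to C\cup tV^{(k)}$$
which preserves $C$ and is the identity on $S$. Let $f_W$ be its restriction to $S^{(k)}$. It extends over $C\cup W=W^{(k)}$, and $f_WV'^{(k)}=tV^{(k)}$.

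The marking of $S^{(k)}$ extends over both the source and the target of $h$, and both extensions restrict to $\varphi$ on $S$. Since $\pi_1S$ surjects onto the fundamental groups of these handlebodies, $h$ matches the two extensions. So $f_W\in A(x^{(k)})$. Finally, $f_V=t^{-1}f_Wf^{(k)}$ lies in $A(x^{(k)})$ and preserves $V^{(k)}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{stable}
If $f\in A(x)$ and $\delta(f)=0$, then $f^{(k)}\in L(x^{(k)})$ for all large $k$.
\end{theorem}

\begin{proof}
Factor a lift of $f$ as in Lemma~\ref{surgery}, and stabilize further. The factors $f_V$ and $f_W$ acquire lifts in $L$ by Lemma~\ref{handlebody}. So does $t$, by Lemma~\ref{null}, because its curves miss the new handles. By Lemma~\ref{lift}, neither the choice of lifts nor further stabilization affects the conclusion.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
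The conditions are necessary by Lemma~\ref{necessary}. Conversely, suppose that they hold. By the Reidemeister--Singer theorem, after stabilization $x$ and $x'$ have the same marked splitting. Thus we may assume that $x'=fx$, with $f\in A(x)$ and $\delta(f)=0$. By Theorem~\ref{stable} and Lemma~\ref{lift}, $f^{(k)}\in G(x^{(k)})$ for large $k$. This means that $x'^{(k)}\sim x^{(k)}$.

The last assertion follows from Lemma~\ref{realize}, since every class in $H_3(\pi)$ is represented by a closed connected oriented 3-manifold.
\end{proof}

\section{Orbits in the case of virtually polycyclic groups}\label{s-poly}

\subsection{Complexes of null handles}

\begin{definition}[{\it Depth}]
The {\it depth} of a group $\pi$ is the least $m$ such that every homomorphism from the fundamental group of an $(m+1)$-handle to $\pi$ is trivial on some handle inside it.
\end{definition}

If $\pi$ has depth $m$, we can remove such handles one at a time. So on a connected surface of genus $m+j$, every homomorphism to $\pi$ is trivial on $j$ disjoint handles, and hence on a $j$-handle containing them.

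\begin{lemma}\label{depth}
Virtually polycyclic groups have finite depth.
\end{lemma}

\begin{proof}
By the preceding remark, the depth of an extension is at most the sum of the depths of the kernel and the quotient. A homomorphism from the fundamental group of a 2-handle to a cyclic group factors through a primitive integral cohomology class, and such a class vanishes on some handle. So cyclic groups have depth at most 1.

For a finite group of order $d$ we use the pigeonhole argument of~\cite{DT}. Take standard generators $a_i,b_i$ on a $d$-handle. Two of the products $a_1\cdots a_i$, $0\le i\le d$, have the same image. So the kernel contains a nonseparating simple loop $a_{i+1}\cdots a_j$. On a surface of genus $d(d+1)$ we can therefore choose standard generators with $b_1,\dots,b_{d+1}$ in the kernel. Two of $a_1,\dots,a_{d+1}$, say $a_i$ and $a_j$ with $i<j$, have the same image. After a half-turn of the $j$-th handle their images are mutually inverse. Then $a_ia_j$ and $b_i$ lie in the kernel and span a handle.
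\end{proof}

\begin{theorem}[A.~Putman, {\cite[Theorem D]{P2}}]\label{putman}
Consider the $j$-handles in a compact connected surface of genus $g$. Their isotopy classes are the vertices of a complex whose simplices are collections of disjoint $j$-handles. This complex is connected if $g\ge2j+1$, and simply connected if $g\ge3j+2$.
\end{theorem}

Putman's vertices are parametrized subsurfaces, and our complex is a retract of his.

For the rest of this section, $\pi$ has finite depth $m$. A {\it marked surface} is a closed oriented surface $\Sigma$ with a homotopy class of maps to $B$. Let $A(\Sigma)$ be the group of classes preserving the marking. Let $E(\Sigma)\subset A(\Sigma)$ be generated by the twists about null curves and the pushes of null handles. This subgroup is natural under marking-preserving homeomorphisms, and in particular it is normal. If $H$ is a null handle, then $\Sigma/H$ is a marked surface. By~\eqref{birman}, lifts of elements of $E(\Sigma/H)$ lie in $E(\Sigma)$.

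\begin{lemma}\label{simply}
If $\Sigma$ has genus at least $3m+5$, the complex of null handles of $\Sigma$ is connected and simply connected.
\end{lemma}

\begin{proof}
In each $(m+1)$-handle $Z$ choose a null handle $\rho(Z)$. Then $\rho$ is a simplicial map from a simply connected complex, by Theorem~\ref{putman}. Every null handle is adjacent to a vertex of its image, which gives connectivity.

Let $(H_i)$ be an edge loop of null handles. Choose an $(m+1)$-handle $Z_i$ disjoint from $H_i$ and $H_{i+1}$. By Theorem~\ref{putman}, $Z_{i-1}$ and $Z_i$ are joined by a path of $(m+1)$-handles in $\Sigma\setminus H_i$. The image of this path lies in the link of $H_i$. So the given loop is homotopic to the image of a loop under $\rho$, and hence is contractible.
\end{proof}

\subsection{Cancelling a handle}

\begin{lemma}\label{cancel}
Let $\Sigma$ have genus at least $3m+5$, and let $H_0$ be a null handle. If a lift of $f\in\Mod(\Sigma/H_0)$ lies in $E(\Sigma)$, then $f\in E(\Sigma/H_0)$.
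\end{lemma}

\begin{proof}
We consider marking-preserving homeomorphisms between the surfaces $\Sigma/H$ modulo the groups $E$. By naturality, composition is well defined.

Let $H$ and $H'$ be disjoint null handles. The surfaces $\Sigma/H$ and $\Sigma/H'$ are both obtained from $\Sigma/H/H'$ by inserting a handle, at two different points. An isotopy moving one point to the other gives a homeomorphism
$$\iota_{H,H'}\colon\Sigma/H\to\Sigma/H'.$$
Two choices differ by a lift of the identity. So $\iota_{H,H'}$ is well defined modulo $E$, and its inverse is $\iota_{H',H}$.

Let $H,H',H''$ be disjoint, and choose each of the three isotopies to fix the third handle. The composition around the triangle is a homeomorphism of $\Sigma/H$ which interchanges $H'$ and $H''$ and induces the identity class on $\Sigma/H/H'/H''$. The interchange can be undone inside a null 2-handle, by a product of twists about null curves. What remains is an iterated lift of the identity. So the composition lies in $E(\Sigma/H)$.

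By Lemma~\ref{simply}, composition along edge paths now defines $\iota_{H,H'}$ modulo $E$ for all pairs of null handles, independently of the path. The construction is equivariant under $A(\Sigma)$. For $u\in A(\Sigma)$, let $u_H\colon\Sigma/H\to\Sigma/uH$ be the induced map. Then
$$r_H\colon A(\Sigma)\to A(\Sigma/H)/E(\Sigma/H),\qquad r_H(u)=\iota_{uH,H}\circ u_H,$$
is a homomorphism. Replacing $H$ by $H'$ conjugates it by $\iota_{H,H'}$, so its kernel does not depend on $H$.

A push of a null handle $H$ lies in $\ker r_H$. If $c$ is a null curve, some component of $\Sigma\setminus c$ has genus greater than $m$ and so contains a null handle $H$. Then $T_c\in\ker r_H$. Hence $E(\Sigma)\subset\ker r_{H_0}$. But $r_{H_0}$ sends every lift of $f$ to the class of $f$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{lemma}\label{EinG}
If $g\ge2m+7$ and $x$ has three disjoint standard handles, then $E(S)\subset G(x)$.
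\end{lemma}

\begin{proof}
Call three disjoint handles a {\it good triple} if they are all standard for some $x'\sim x$. Let $\{H_1,H_2,H_3\}$ be good, and let $H$ be a null handle disjoint from all three. Take a null 2-handle $Y$ which contains $H_3$ and $H$ and misses $H_1$ and $H_2$. By Lemma~\ref{null}, $\Mod(Y)\subset G(x')=G(x)$. Some element of $\Mod(Y)$ takes $H_3$ to $H$. Hence $\{H_1,H_2,H\}$ is good.

Every $(m+3)$-handle contains three disjoint null handles. If it is disjoint from a good triple, three such exchanges show that it contains a good triple. There is an $(m+3)$-handle disjoint from the given standard handles, and the complex of $(m+3)$-handles is connected by Theorem~\ref{putman}. So every $(m+3)$-handle contains a good triple.

A null curve $c$ is disjoint from some $(m+3)$-handle, so $T_c\in G(x)$ by Lemma~\ref{null}. A null handle $H$ is also disjoint from some $(m+3)$-handle. After one exchange it is standard for some $x'\sim x$. Its pushes then fix $x'$, and so lie in $G(x)$.
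\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{depth}, $\pi$ has finite depth $m$. Put $g_0=3m+7$. The conditions are necessary by Lemma~\ref{necessary}. Conversely, let $x'=fx$ with $f\in A(x)$ and $\delta(f)=0$. By Theorem~\ref{stable}, $f^{(k)}\in L(x^{(k)})\subset E(S^{(k)})$ for some $k$. Applying Lemma~\ref{cancel} $k$ times, we get $f\in E(S)$. By Lemma~\ref{EinG}, $x'\sim x$.
\end{proof}

\section{A lower bound for the number of stabilizations}\label{s-lower}

We use manifolds whose rank is smaller than their Heegaard genus. They supply spare generators of the fundamental group without supplying spare handles. Throughout this section the two sides of a Heegaard splitting are ordered, and $\overline\Sigma$ denotes $\Sigma$ with its sides interchanged.

Boileau and Zieschang~\cite{BZ} found a closed orientable manifold $Q$ of Heegaard genus 3 whose fundamental group is generated by two elements. Let $M_1$ have a splitting $\Sigma_1$ of genus $s$ and Hempel distance at least $4s$. Such splittings exist, and $M_1$ is hyperbolic, by~\cite{He} and geometrization. The Heegaard genus of $M_1$ is $s$ by~\cite{ST}. By~\cite[Theorem 1]{J} (see also~\cite{HTT}), $\Sigma_1$ and $\overline\Sigma_1$ have no common stabilization of genus less than $2s$.

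\begin{theorem}[M.~Freedman, M.~Scharlemann~\cite{FS}]\label{haken}
Suppose that two isotopic essential spheres each meet a Heegaard surface in one circle. Then they are related by a sequence of the following moves: isotopies through such spheres; bubble moves, which transfer a standard handle from one side of the sphere to the other; and eyeglass twists, which are homeomorphisms of the manifold isotopic to the identity and preserving the splitting.
\end{theorem}

Let $M_0$ be the connected sum of $s-2$ copies of $Q$. Let $\Sigma_0$ be the sum of their genus 3 splittings, stabilized twice. In $M=M_0\#M_1\#M_1$ consider the splittings
$$\Sigma=\Sigma_0\#\Sigma_1\#\overline\Sigma_1,\qquad\Sigma'=\Sigma_0\#\overline\Sigma_1\#\Sigma_1,$$
with handlebodies $(V,W)$ and $(V',W')$. They have genus $5s-4$. Interchanging the two copies of $M_1$ shows that they are homeomorphic.

\begin{lemma}\label{nielsen}
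There is an orientation-preserving homeomorphism $u\colon V\to V'$ which commutes with the maps of fundamental groups to $\pi_1M$.
\end{lemma}

\begin{proof}
Every isomorphism $\pi_1V\to\pi_1V'$ is induced by an orientation-preserving homeomorphism. So it suffices to show that the images in $\pi_1M$ of bases of $\pi_1V$ and $\pi_1V'$ are Nielsen equivalent.

Each of these tuples consists of a generating triple for each copy of $Q$, a generating $s$-tuple for each copy of $M_1$, and two trivial entries. Nielsen moves turn two trivial entries into a fixed generating pair for a copy of $Q$, and then make the corresponding triple trivial. Doing this for all copies produces $s$ trivial entries. With these, the $s$-tuple for a copy of $M_1$ can be exchanged in the same way for any other generating $s$-tuple of that factor. So both tuples reduce to the same one.
\end{proof}

\begin{proof}[Proof of Theorem C]
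Put $S=\partial V$, $x=(V,W)$ and $x'=(V,u^{-1}W')$. By Lemma~\ref{nielsen}, these have the same marked manifold, and $\delta(x,x')=\delta(V,V)=0$. By the Main Theorem they are stably $FT$-equivalent.

Suppose that $x^{(k)}\sim x'^{(k)}$. By Lemma~\ref{necessary}, there is an orientation-preserving homeomorphism $h$ of $M$ which takes $\Sigma^{(k)}$ to $\Sigma'^{(k)}$ and induces an inner automorphism of $\pi=\pi_1M$. After an isotopy, $h$ induces the identity on $\pi$, and hence on $\pi_2M\cong H^1(\pi;\Z\pi)$. Let $R$ be the sphere which splits off the first copy of $M_1$. Then $h^{-1}(R)$ is homotopic to $R$, and so isotopic to it by Laudenbach's theorem~\cite{La}. Both spheres meet $\Sigma^{(k)}$ in one circle.

Let $R'$ be any sphere isotopic to $R$ which meets $\Sigma^{(k)}$ in one circle. Cap off the side of $R'$ corresponding to the first copy of $M_1$. The fundamental group of the resulting manifold is identified with the free factor $\pi_1M_1$, canonically up to inner automorphisms. By Mostow rigidity and~\cite{GMT}, this identification comes from a homeomorphism which is unique up to isotopy. So $R'$ determines an isotopy class of splittings of $M_1$. For $R$ it is a stabilization of $\Sigma_1$, and for $h^{-1}(R)$ it is a stabilization of $\overline\Sigma_1$.

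Heegaard genus is additive under connected sum~\cite{Ha}. So the other side of $R'$ carries genus at least $3(s-2)+s$, and the splitting of $M_1$ has genus at most
$$(5s-4+k)-(4s-6)=s+2+k.$$
Join $R$ to $h^{-1}(R)$ as in Theorem~\ref{haken}. Isotopies and eyeglass twists do not change the splitting of $M_1$, and a bubble move stabilizes or destabilizes it once. Hence $\Sigma_1$ and $\overline\Sigma_1$ have a common stabilization of genus $s+2+k$. Therefore $s+2+k\ge2s$, that is, $k\ge s-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} M.~Boileau, H.~Zieschang, {\it Heegaard genus of closed orientable Seifert 3-manifolds}, Invent. Math. 76 (1984), 455--468.

\bibitem{Bo} F.~Bonahon, {\it Diff\'eotopies des espaces lenticulaires}, Topology 22 (1983), 305--314.

\bibitem{BO} F.~Bonahon, J.-P.~Otal, {\it Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 451--466.

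\bibitem{CGO} T.~Cochran, A.~Gerges, K.~Orr, {\it Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001), 97--127.

\bibitem{DT} N.~Dunfield, W.~Thurston, {\it Finite covers of random 3-manifolds}, Invent. Math. 166 (2006), 457--521.

\bibitem{FM} B.~Farb, D.~Margalit, {\it A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FN1} A.~Felikson, S.~Natanzon, {\it Double pants decompositions of 2-surfaces}, Mosc. Math. J. 11 (2011), 231--258.

\bibitem{FN3} A.~Felikson, S.~Natanzon, {\it Labeled double pants decompositions}, Mosc. Math. J. 11 (2011), 505--519.

\bibitem{FN2} A.~Felikson, S.~Natanzon, {\it Double pants decompositions revisited}, Mosc. Math. J. 17 (2017), 51--58.

\bibitem{FS} M.~Freedman, M.~Scharlemann, {\it Uniqueness in Haken's theorem}, arXiv:2004.07385.

\bibitem{GMT} D.~Gabai, G.~R.~Meyerhoff, N.~Thurston, {\it Homotopy hyperbolic 3-manifolds are hyperbolic}, Ann. of Math. 157 (2003), 335--431.

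\bibitem{Ha} W.~Haken, {\it Some results on surfaces in 3-manifolds}, in: Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{HTT} J.~Hass, A.~Thompson, W.~Thurston, {\it Stabilization of Heegaard splittings}, Geom. Topol. 13 (2009), 2029--2050.

\bibitem{H} A.~Hatcher, {\it Pants decompositions of surfaces}, arXiv:math/9906084.

\bibitem{He} J.~Hempel, {\it 3-manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem{J} J.~Johnson, {\it Flipping and stabilizing Heegaard splittings}, arXiv:0805.4422.

\bibitem{KS} Y.~Koda, M.~Sakuma, {\it Homotopy motions of surfaces in 3-manifolds}, arXiv:2011.05766.

\bibitem{La} F.~Laudenbach, {\it Sur les 2-sph\`eres d'une vari\'et\'e de dimension 3}, Ann. of Math. 97 (1973), 57--81.

\bibitem{Liv} C.~Livingston, {\it Stabilizing surface symmetries}, Michigan Math. J. 32 (1985), 249--255.

\bibitem{Luft} E.~Luft, {\it Actions of the homeotopy group of an orientable 3-dimensional handlebody}, Math. Ann. 234 (1978), 279--292.

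\bibitem{Luo} F.~Luo, {\it On Heegaard diagrams}, Math. Res. Lett. 4 (1997), 365--373.

\bibitem{P1} A.~Putman, {\it A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008), 287--301.

\bibitem{P2} A.~Putman, {\it Partial Torelli groups and homological stability}, arXiv:1901.06624.

\bibitem{ST} M.~Scharlemann, M.~Tomova, {\it Alternate Heegaard genus bounds distance}, Geom. Topol. 10 (2006), 593--617.

\bibitem{W} F.~Waldhausen, {\it Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968), 195--203.

\end{thebibliography}

\end{document}
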